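\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathscr{L}}

\begin{document}

\title{A sharp regularity criterion and $\ln\ln$ singularities\\ in the optimal switching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider minimal solutions of the two-mode switching system
\begin{equation*}
\begin{cases}
\min (-\Delta u^1+f^1, u^1-u^2+\psi^1)=0 \\
\min (-\Delta u^2+f^2, u^2-u^1+\psi^2)=0
\end{cases}
\end{equation*}
in dimension $n\geq 2$, with no assumption on the zero set $\LL$ of $h=\psi^1+\psi^2\geq0$.

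We prove that minimal solutions are $C^{1,1}$ at a point $x_0\in\LL$ for all running costs if and only if $D^2h(x_0)=0$, and that they are then $C^{2,\alpha}$ at $x_0$. Where $D^2h$ has rank one we determine all possible singularities. They have order $r^2\ln\ln(1/r)$, with an explicit coefficient. It follows that the singular set is always countably $(n-2)$-rectifiable. We also give a condition for the second derivatives to be locally bounded, and show by an example that $\LL$ being the closure of its interior does not suffice for this.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\geq2$, and $0<\alpha<1$. The value functions of an optimal switching problem with two modes, running costs $f^i\in C^\alpha_{loc}(\Omega)$ and switching costs $\psi^i\in C^{2,\alpha}_{loc}(\Omega)$, satisfy
\begin{equation}\label{system}
\begin{cases}
\min (-\Delta u^1+f^1, u^1-u^2+\psi^1)=0 \\
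\min (-\Delta u^2+f^2, u^2-u^1+\psi^2)=0.
\end{cases}
\end{equation}
Solutions can exist only if the loop cost $h:=\psi^1+\psi^2$ is nonnegative, which we assume throughout. For constant switching costs the regularity theory goes back to \cite{EF79} and \cite{LB83}.

Aleksanyan \cite{A16} allowed variable costs and a nonempty zero loop set $\LL:=\{h=0\}$. The Dirichlet problem may then have many solutions. It is shown in \cite{A16} that the smallest one is singled out by the extra equation
\begin{equation}\label{third}
\min(-\Delta u^1+f^1,-\Delta u^2+f^2)=0.
\end{equation}
Since our questions are local, by a \emph{minimal solution} in an open set we mean a pair that lies in $W^{2,p}_{loc}$ for all $p<\infty$ and satisfies \eqref{system} and \eqref{third} almost everywhere. A function is \emph{$C^{1,1}$ at $x_0$} if it differs from an affine function by $O(|x-x_0|^2)$. It is \emph{$C^{2,\alpha}$ at $x_0$} if it differs from a polynomial of degree at most two by $O(|x-x_0|^{2+\alpha})$.

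The main result of \cite{A16}, Theorem 4 in the arXiv version, assumes that $\LL$ is the closure of its interior $\LL^0$. It states that the minimal solution is $C^{2,\alpha}$ at the points of $\partial\LL$ where the two switching regions meet. The same paper gives a planar example with $\LL=\{0\}$ and a singularity of order $r^2\ln(1/r)$. In \cite{A19} the blow-ups of the associated double obstacle problem are classified in the plane, for polynomial obstacles touching at one point, and a three-dimensional example is given. We know of no earlier result for a general zero loop set.

We replace the assumption on $\LL$ by a necessary and sufficient condition. Theorem \ref{criterion} says that, for any given $\psi^1,\psi^2$ and $x_0\in\LL$, all minimal solutions near $x_0$, for all running costs, are $C^{1,1}$ at $x_0$ if and only if
\begin{equation}\label{cond}
D^2h(x_0)=0,
\end{equation}
and that they are then $C^{2,\alpha}$ at $x_0$. Condition \eqref{cond} holds on $\overline{\LL^0}$, so this contains the theorem of \cite{A16}. Sufficiency is the easy half, and most of the paper concerns the points where \eqref{cond} fails.

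In Theorem \ref{main} we treat the points where $D^2h$ has rank one. The model case is $h=x_n^2$, where $\LL$ is a hyperplane. Here the quadratic blow-ups of $u^1-u^2$ are one-dimensional and show no sign of a singularity. Nevertheless, each side of the hyperplane may contribute to $u^1$ and $u^2$ a term
\begin{equation*}
\frac{ab}{4(a+b)}\left((e\cdot x)^2-x_n^2\right)\ln\ln\frac1{|x|},\qquad |e|=1,\quad e\perp e_n,
\end{equation*}
and nothing else can destroy the $C^{1,1}$-regularity. The numbers $a,b$ are the values at the point of
\begin{equation}\label{ai}
a^1:=\Delta\psi^1+f^1-f^2,\qquad a^2:=\Delta\psi^2+f^2-f^1,
\end{equation}
so the size of the term does not depend on the solution or on the dimension. Such singularities exist if and only if $a,b>0$. As a consequence, every minimal solution is pointwise $C^{1,1}$ outside a countably $(n-2)$-rectifiable set (Corollary \ref{size}). At points of higher rank we show that the order $r^2\ln(1/r)$ is attained for suitable running costs, but we do not classify the singularities there.

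Local boundedness of $D^2u^i$ is a separate question. In Theorem \ref{uniform} we prove
\begin{equation*}
|D^2u^i|\leq C\left(1+(\Delta h)^+|\ln h|\right).
\end{equation*}
For real analytic $h$ this shows that \eqref{cond}, imposed on all of $\LL$, is also the exact condition for $C^{1,1}_{loc}$-regularity. In \cite{A16} the minimal solution is said to be locally $C^{1,1}$ whenever $\LL=\overline{\LL^0}$. This is true in the pointwise sense, but Example \ref{ex} shows that the second derivatives need not be locally bounded. The pointwise theorem of \cite{A16} is not affected.

Several ideas come from earlier work. The reduction to a double obstacle problem, and the use of the vanishing of $\Delta h$, are taken from \cite{A16}. Following the quadratic part of a solution through dyadic scales is the method of \cite{ASW10} and \cite{ALS13}. Free boundaries that touch at a non-Dini rate appear in the two-phase membrane problem \cite{SUW07}, and the rate $1/|\ln r|$ appears in the triple membrane problem \cite{SY21}. In Section 5.2 we find a solution asymptotic to a given cone by adjusting finitely many modes of the boundary data, as is done for minimal surfaces in \cite{CHS84}.

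Section 2 collects standard tools. Section 3 contains the regularity results that need no blow-up analysis. In Section 4 we study the points of rank one, and in Section 5 we construct the singular solutions.

\section{Background material}

We write $x=(x',x_n)$, $B_r^+=B_r\cap\{x_n>0\}$, $\Sp=\partial B_1$ and $\omega=|\Sp|$. The quadratic rescalings of a function $F$ are $F_r(x)=F(rx)/r^2$.

\subsection{The Poisson equation}

We use two classical estimates, see \cite{GT}. If $w\geq0$ and $|\Delta w|\leq A$ in $B_{2s}(y)$, then
\begin{equation}\label{harnack}
\sup_{B_s(y)}\left(w+s|\nabla w|\right)\leq C_n\left(w(y)+As^2\right).
\end{equation}
If $z$ is subharmonic in $B_{2s}^+$ and $z\leq0$ on $\{x_n=0\}$, then
\begin{equation}\label{bdry}
z\leq C_n\frac{x_n}{s}\sup_{B_{2s}^+}z^+\quad\textrm{in }B_s^+.
\end{equation}

Let $\Gamma$ be the fundamental solution of $-\Delta$. For $g\in L^\infty(B_1)$ put
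\begin{equation*}
M_g(r)=\int_{B_1\setminus B_r}D^2\Gamma(y)g(y)\,dy,\qquad
D^2\Gamma(y)=\frac{n\,y\otimes y-|y|^2I}{\omega|y|^{n+2}}.
\end{equation*}

\begin{lemma}\label{pot}
Let $-\Delta u=g$ in $B_1$ and $A=\|u\|_{L^\infty}+\|g\|_{L^\infty}<\infty$. There is a polynomial $p$ of degree at most two, with coefficients bounded by $C_nA$, such that
\begin{equation*}
R(r):=\sup_{x\in B_r}\left|u(x)-p(x)-\tfrac12x\cdot M_g(r)x\right|\leq C_nAr^2\quad\textrm{for }r\leq\tfrac14.
\end{equation*}
If $\fint_{B_r}|g|\to0$ as $r\to0$, then $R(r)=o(r^2)$. If $|g(y)|\leq C|y|^\alpha$, then $u$ is $C^{2,\alpha}$ at $0$.
\end{lemma}

\begin{proof}
Write $u=\Gamma*(g\chi_{B_1})+H$ with $H$ harmonic. Let $p$ be the first order Taylor polynomial of the potential plus the second order Taylor polynomial of $H$. For $|x|\leq r$ the kernel $\Gamma(y-x)-\Gamma(y)+x\cdot\nabla\Gamma(y)$ equals $\frac12x\cdot D^2\Gamma(y)x+O(r^3|y|^{-n-1})$ when $|y|>2r$. On $B_{2r}$ we apply H\"older's inequality. With $m(s)=(\fint_{B_s}|g|^{2n})^{1/2n}$ this gives
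\begin{equation*}
R(r)\leq Cr^2m(2r)+Cr^3\int_r^1\frac{m(s)}{s^2}\,ds+CAr^3.
\end{equation*}
All the statements follow. For the last one, note that $M_g(r)=M_g(0+)+O(r^\alpha)$.
\end{proof}

\subsection{The double obstacle problem}

Let $\varphi^1,\varphi^2\in C^{2,\alpha}$ with $\varphi^1+\varphi^2\geq0$. The double obstacle problem asks for $v\in\bigcap_{p<\infty}W^{2,p}_{loc}$ with
\begin{equation}\label{dop}
-\varphi^1\leq v\leq\varphi^2,\qquad\Delta v\geq0\textrm{ in }\{v>-\varphi^1\},\qquad\Delta v\leq0\textrm{ in }\{v<\varphi^2\}.
\end{equation}
We denote the gaps by $w^1=\varphi^1+v$ and $w^2=\varphi^2-v$, and the contact sets by $\Lambda_i=\{w^i=0\}$.

In a ball or a box, \eqref{dop} has a unique solution for any continuous boundary values between the obstacles, see \cite{T87}. A solution is harmonic outside $\Lambda_1\cup\Lambda_2$, and $|\Delta v|\leq\max_i|\Delta\varphi^i|$. Hence, if the obstacles converge in $C^2_{loc}$, a subsequence of the solutions converges in $C^1_{loc}$ to a solution. Solutions are locally $C^{1,1}$, by \eqref{harnack} applied to $w^i$ at contact points and the interior estimates for harmonic functions.

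Suppose that $\tilde v$ is a solution with obstacles satisfying $|\tilde\varphi^i-\varphi^i|\leq\delta$. Where $v>\tilde v+\delta$ we have $v>-\varphi^1$ and $\tilde v<\tilde\varphi^2$. This gives the comparison principle:
\begin{equation}\label{comp}
(v-\tilde v-\delta)^+\textrm{ and }(|v-\tilde v|-\delta)^+\textrm{ are subharmonic}.
\end{equation}

Finally, assume that $\Delta\varphi^i\geq c_0>0$. Then $w^i$ is subharmonic and $\Delta w^i\geq c_0$ in $\{w^i>0\}$. The maximum principle gives the usual nondegeneracy in any bounded open set $G$:
\begin{equation}\label{nondeg}
y\in G,\ w^i(y)>0\quad\Longrightarrow\quad w^i(z)>\frac{c_0}{2n}|z-y|^2\textrm{ for some }z\in\partial G.
\end{equation}

\section{$C^{1,1}$-estimates}

\subsection{Reduction of the system}

As in \cite{A16}, we subtract from $u^i$ a local $C^{2,\alpha}$ solution of $\Delta z^i=f^i$, and keep the name $u^i$. The running costs become zero. The switching costs become $\varphi^1=\psi^1+z^1-z^2$ and $\varphi^2=\psi^2+z^2-z^1$, so that, in the notation \eqref{ai},
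\begin{equation*}
\varphi^1+\varphi^2=h,\qquad\Delta\varphi^i=a^i,\qquad a^1+a^2=\Delta h.
\end{equation*}
Put $v=u^1-u^2$ and $\mu^i=-\Delta u^i$. Then $v$ solves \eqref{dop} and $w^1+w^2=h$. By \eqref{third}, $\mu^1=(\Delta v)^-$ and $\mu^2=(\Delta v)^+$. Since $\Delta w^i=0$ a.e.\ on $\Lambda_i$, we get
\begin{equation}\label{mu}
\mu^i=(a^i)^+\chi_{\Lambda_i}\quad\textrm{a.e.}
\end{equation}
Conversely, if $v$ solves \eqref{dop}, $-\Delta u^2=(\Delta v)^+$ and $u^1=u^2+v$, then $(u^1,u^2)$ is a minimal solution.

\begin{proposition}\label{easy}
Let $(u^1,u^2)$ be a minimal solution and $x_0\in\LL$. If $\min_ia^i(x_0)\leq0$, then $u^1$ and $u^2$ are $C^{1,1}$ at $x_0$. If $D^2h(x_0)=0$, they are $C^{2,\alpha}$ at $x_0$.
\end{proposition}

\begin{proof}
In both cases we may assume that $a^1(x_0)\leq0$. By \eqref{mu}, $0\leq\mu^1\leq C|x-x_0|^\alpha$, so $u^1$ is $C^{2,\alpha}$ at $x_0$ by Lemma \ref{pot}. Now $u^2=u^1+\varphi^1-w^1$ and $0\leq w^1\leq h$. Since $h$ has a minimum at $x_0$, we have $h=O(|x-x_0|^2)$. If $D^2h(x_0)=0$, then $h=O(|x-x_0|^{2+\alpha})$.
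\end{proof}

\subsection{A bound for the second derivatives}

\begin{theorem}\label{uniform}
Let $(u^1,u^2)$ be a minimal solution and $\Omega'\Subset\Omega''\Subset\Omega$. Put $m=(\min_ia^i)^+$, so that $m\leq\frac12(\Delta h)^+$. Then, with the convention $0\cdot\infty=0$,
\begin{equation*}
|D^2u^i|\leq C\left(1+m|\ln h|\right)\quad\textrm{a.e. in }\Omega'.
\end{equation*}
The constant depends only on $n,\alpha,\Omega',\Omega''$ and the norms $\|u^i\|_{L^\infty}$, $\|f^i\|_{C^\alpha}$, $\|\psi^i\|_{C^{2,\alpha}}$ in $\Omega''$.
\end{theorem}

\begin{proof}
At almost every $x\in\Omega'$ both $u^i$ have a second order Taylor expansion, $|D^2v(x)|\leq C$, and either $h(x)>0$ or $\Delta h(x)=0$. Fix such a point, write $m=m(x)$, and assume that $a^1(x)\leq a^2(x)$.

By \eqref{mu}, $0\leq\mu^1(y)\leq m+C|y-x|^\alpha$. We apply Lemma \ref{pot} in a ball of fixed radius around $x$. For all $r$ up to a fixed $\bar r$, it shows that $u^1$ differs from an affine function in $B_r(x)$ by at most
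\begin{equation*}
C(1+m|\ln r|)r^2.
\end{equation*}
The same holds for $u^2$, because $v\in C^{1,1}_{loc}$. If $m=0$, we conclude by letting $r\to0$.

If $m>0$, then $\Delta h(x)>0$ and so $h(x)>0$. Choose $j$ with $w^j(x)\geq h(x)/2$. By \eqref{harnack}, $w^j$ has no zero in $B_r(x)$ for $r=\min(\bar r,c\sqrt{h(x)})$. Thus $u^j$ is harmonic in this ball, and $|D^2u^j(x)|\leq C(1+m|\ln r|)$. The bound on $D^2v(x)$ gives the estimate for the other component.
\end{proof}

\section{Optimal regularity at points of rank one}

By Proposition \ref{easy} it remains to study the points $x_0\in\LL$ where
\begin{equation*}
a:=a^1(x_0)>0\quad\textrm{and}\quad b:=a^2(x_0)>0.
\end{equation*}
Let $x_0=0$ and $h_0(x)=\frac12x\cdot D^2h(0)x$. The second order Taylor polynomial of $\varphi^1$ differs from $\frac a{a+b}h_0$ by a harmonic polynomial. We add this polynomial to $u^1$ and $\varphi^2$ and subtract it from $\varphi^1$, which does not change $w^i$, $a^i$ or $\mu^i$. Then
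\begin{equation}\label{normal}
\varphi^1=\frac a{a+b}h_0+O(|x|^{2+\alpha}),\qquad\varphi^2=\frac b{a+b}h_0+O(|x|^{2+\alpha}).
\end{equation}
In particular every solution of \eqref{dop} satisfies $|v|\leq C|x|^2$. After a rescaling, everything is defined in $B_4$, and $a^i\geq c_0>0$ there.

In this section $D^2h(0)$ has rank one, and we choose coordinates with $h_0=\frac{a+b}2x_n^2$. As $r\to0$, the rescalings $\varphi^1_r$ and $\varphi^2_r$ converge to
\begin{equation*}
q^1=\frac a2x_n^2\quad\textrm{and}\quad q^2=\frac b2x_n^2.
\end{equation*}
We study the side $\{x_n>0\}$. The other side is treated by reflection.

\subsection{Blow-up procedure}

\begin{definition}
Let $i\in\{1,2\}$. A solution $v$ of \eqref{dop} near $0$ is of \emph{type $i$} if $w^i=0$ in $B_r\cap\{x_n>C|x|^{1+\alpha/2}\}$ for some $r,C>0$. It is of \emph{type $0$} if it is neither of type $1$ nor of type $2$.
\end{definition}

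Types $1$ and $2$ exclude each other, since $h(te_n)>0$ for small $t>0$.

\begin{lemma}\label{trap}
There are $\eta_0,\bar r>0$, depending only on the obstacles, such that if $w^i\leq\eta_0r^2$ in $B_r^+$ for some $r\leq\bar r$, then $v$ is of type $i$.
\end{lemma}

\begin{proof}
Take $\eta_0=c_0/(8n)$. Let $y\in B_{r/2}^+$ with $w^i(y)>0$, and apply \eqref{nondeg} with $G=B_r^+$. By the choice of $\eta_0$, the point $z$ is not on $\partial B_r$. Hence $z_n=0$ and $|z-y|^2\leq Ch(z)\leq C|z|^{2+\alpha}$. For $\bar r$ small this implies $|z|\leq2|y|$, and therefore $y_n\leq|z-y|\leq C|y|^{1+\alpha/2}$.
\end{proof}

\begin{lemma}\label{liouville}
Let $V$ solve \eqref{dop} in $\{x_n>0\}$ with the obstacles $-q^1,q^2$. Then either $V\equiv0$, or $V$ coincides with one of the obstacles in a strip $\{0<x_n<t\}$.
\end{lemma}

\begin{proof}
Since $|V|\leq Cx_n^2$ and $|\Delta V|\leq C$, we have $|\nabla V|\leq Cx_n$. Let $e\perp e_n$, and suppose that $m=\sup\partial_eV/x_n$ is positive. The problem is invariant under horizontal translations and quadratic rescalings. By compactness we may therefore assume that the supremum is attained at $e_n$.

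The derivative $\partial_eV$ vanishes on the contact sets, so it is harmonic where it is positive. The strong maximum principle gives $\partial_eV\equiv mx_n$. This is impossible, since $V$ is bounded on horizontal lines. As $e$ was arbitrary, $V$ depends only on $x_n$.

If $V$ touches no obstacle, then it is affine, hence zero. If a gap vanishes at $x_n=t>0$, then it vanishes on $[0,t]$, because it is nonnegative, convex and zero at $0$.
\end{proof}

\begin{lemma}\label{flat}
For every $\eta>0$ there is $\sigma\in(0,\frac12)$, depending only on $\eta$ and the obstacles, such that every solution of type $0$ in a ball $B_\rho$, $\rho\leq1$, satisfies $|v(x)|\leq\eta|x|^2$ in $B_{\sigma\rho}^+$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $v^k$ of type $0$ in $B_{\rho_k}$ and points $y^k\in B_{\rho_k}^+$ with $s_k=|y^k|=o(\rho_k)$ and $|v^k(y^k)|>\eta s_k^2$. A subsequence of $v^k_{s_k}$ converges locally uniformly in $\R^n$ to a solution with the obstacles $-q^1,q^2$, which is not identically zero in $\{x_n>0\}$. By Lemma \ref{liouville}, one of the gaps of $v^k$ is $o(s_k^2)$ in $B^+_{ts_k}$ for some fixed $t>0$. This contradicts Lemma \ref{trap}.
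\end{proof}

\subsection{The rate of convergence}

A solution of type $0$ thus has blow-up zero in the upper half-space. We now show that it approaches zero either at a power rate or at one specific logarithmic rate. Let $\Sp'$ be the unit sphere of $\R^{n-1}=\{x_n=0\}$, with the counting measure if $n=2$, and put
\begin{equation*}
J=\int_{\Sp'}(\theta_1^+)^3\,d\theta,\qquad\gamma=\frac\alpha3.
\end{equation*}

\begin{proposition}\label{rate}
Let $v$ be of type $0$, and let $g^i=\mu^i\chi_{\{x_n>0\}}$. Then $\fint_{B_r}g^i\to0$ as $r\to0$, and one of the following holds.
\begin{enumerate}
\item[i.)] $|v|\leq C|x|^{2+\gamma}$ in $B_1^+$, and $M_{g^i}(r)$ converges as $r\to0$, for $i=1,2$.
\item[ii.)] There is a unit vector $e\perp e_n$ such that, as $r\to0$,
\begin{equation}\label{profile}
\ln(1/r)\,v_r(x)\to\frac{\omega}{nJ}\,\frac{ab}{a+b}\,x_n\,(e\cdot x)
\end{equation}
uniformly on bounded subsets of $\{x_n\geq0\}$, and
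\begin{equation*}
M_{g^i}(r)-\frac{ab}{2(a+b)}\left(e\otimes e-e_n\otimes e_n\right)\ln\ln\frac1r
\end{equation*}
converges, for $i=1,2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r_k=2^{-k}$, $v_k=v_{r_k}$, $w^i_k=w^i_{r_k}$, $\mu^i_k(x)=\mu^i(r_kx)$ and $\mathcal A=B_1^+\setminus B_{1/2}$. Define
\begin{equation*}
\varepsilon_k=\sup_{B_1^+}|v_k|,\qquad E_k=\max\Big(r_k^\gamma,\ \sup_{j\geq0}2^{-\gamma(k-j)^+}\varepsilon_j\Big).
\end{equation*}
By Lemma \ref{flat}, $\varepsilon_k\to0$. Hence $E_k\to0$, and clearly
\begin{equation}\label{slow}
\varepsilon_k\leq E_k,\qquad2^{-\gamma}E_k\leq E_{k+1}\leq E_k.
\end{equation}
In $B_4$ the obstacles of $v_k$ differ from $-q^1,q^2$ by at most $\delta_k=Cr_k^\alpha\leq CE_k^3$. Below, $k$ is large and the constants do not depend on $k$.

\medskip
\emph{Step 1: the contact sets lie in a thin layer.} We compare $v_k$ with the zero solution. By \eqref{comp} and \eqref{bdry}, $|v_k|\leq\delta_k+CE_kx_n$ in $B_1^+$. At a contact point $|v_k|\geq cx_n^2-\delta_k$. Therefore
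\begin{equation}\label{layer}
\mu^1_k=\mu^2_k=0\quad\textrm{in }B_1^+\cap\{x_n>C_0E_k\}.
\end{equation}
After increasing $C_0$, this holds for all $k\geq0$. In particular $\fint_{B_r}g^i\to0$.

\medskip
\emph{Step 2: the leading term.} We claim that, for a suitable $\xi_0\in\R^{n-1}$, the vectors
\begin{equation}\label{xi}
\xi_k=\xi_0-\frac{2n}\omega\int_{B_1^+\setminus B_{r_k}}\frac{y_ny'}{|y|^{n+2}}\,\Delta v(y)\,dy
\end{equation}
satisfy
\begin{equation}\label{lead}
|v_k(x)-x_n\,\xi_k\cdot x'|\leq CE_k^2\quad\textrm{in }B_4^+.
\end{equation}

Let $G$ be the Green function of the half-space. It satisfies $\int G(x,y)\,dy'=\min(x_n,y_n)$ and, for $|x|\leq|y|/2$,
\begin{equation}\label{green}
G(x,y)=\frac{2x_ny_n}{\omega|y|^n}\left(1+n\frac{x'\cdot y'}{|y|^2}\right)+O\left(\frac{|x|^3y_n}{|y|^{n+2}}\right).
\end{equation}
Write $v=H-\int_{B_1^+}G(\cdot,y)\Delta v(y)\,dy$. Then $H$ is harmonic in $B_1^+$, and its values on $\{x_n=0\}$ are $O(|x'|^{2+\alpha})$. It is the Poisson integral of these values plus a harmonic function that is odd in $x_n$. Expanding the Poisson kernel as in \eqref{green} gives
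\begin{equation*}
H=c_1x_n+x_n\,\xi_0\cdot x'+O(|x|^{2+\alpha}),
\end{equation*}
and this defines $\xi_0$.

Let $|x|\leq4r_k$. By \eqref{layer}, $\int_{r_j\mathcal A}y_n|\Delta v|\,dy\leq CE_j^2r_j^{n+1}$ for every $j$. In $B_{8r_k}^+$ the function $\Delta v$ is supported in $\{y_n\leq CE_kr_k\}$, so this region contributes $O(E_k^2r_k^2)$ to the Green potential. For $|y|>8r_k$ we use \eqref{green}. By \eqref{slow} and $2\gamma<1$, its error term contributes at most
\begin{equation*}
Cr_k^3\sum_{j\leq k}E_j^2/r_j\leq CE_k^2r_k^2.
\end{equation*}
We extend the integral of the term linear in $x$ to all of $B_1^+$, at the cost $Cr_k\sum_{j\geq k-3}E_j^2r_j\leq CE_k^2r_k^2$. We extend the integral of the quadratic term to $B_1^+\setminus B_{r_k}$, also at the cost $CE_k^2r_k^2$. Altogether
\begin{equation*}
v(x)=c_2x_n+x_n\,\xi_k\cdot x'+O(E_k^2r_k^2),
\end{equation*}
with $c_2$ independent of $k$. Taking $x=r_ke_n$ and $k\to\infty$ shows that $c_2=0$. This proves \eqref{lead}, which implies
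\begin{equation}\label{xieps}
|\xi_k|=2\varepsilon_k+O(E_k^2).
\end{equation}
We increase $C_0$ so that $|\xi_k|\leq C_0E_k\min(a,b)$.

\medskip
\emph{Step 3: the shape of the contact sets.} The one-dimensional solutions with the obstacles $-q^1,q^2$ and slope $s$ at infinity are
\begin{equation*}
V_s=
\begin{cases}
q^2-\frac b2\left((x_n-s/b)^+\right)^2,&s\geq0,\\
-q^1+\frac a2\left((x_n-|s|/a)^+\right)^2,&s\leq0.
\end{cases}
\end{equation*}
They satisfy $|V_s-sx_n|\leq Cs^2$ in $\{x_n\geq0\}$.

Write $E=E_k$. Fix $y\in B_1^+$ with $y_n\leq C_0E$, and let $s=\xi_k\cdot y'$. By \eqref{lead}, $|v_k-V_s|\leq CE^2$ in the half-ball with centre $(y',0)$ and radius $2\sqrt E$. By \eqref{comp} and \eqref{bdry}, $|v_k-V_s|\leq\delta_k+CE^{3/2}x_n$ in the half-ball of radius $\sqrt E$. Hence
\begin{equation*}
|w^2_k-(q^2-V_s)|\leq CE^{5/2}\quad\textrm{in }B_E(y)\cap\{x_n>0\}.
\end{equation*}
Let $\ell=C_1E^{5/4}$, where $C_1$ is a large constant. If $y_n>s^+/b+\ell$, then $(q^2-V_s)(y)\geq b\ell^2/2$, and so $w^2_k(y)>0$. If $\ell<y_n<s^+/b-\ell$, then $w^2_k\leq CE^{5/2}$ in $B_\ell(y)$, and so $w_k^2(y)=0$ by \eqref{nondeg}. The same argument applies to $w^1_k$. In view of \eqref{mu} and \eqref{layer},
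\begin{equation}\label{shape}
\mu^1_k=(a+O(E^3))\chi_{\{ay_n<(\xi_k\cdot y')^-\}},\qquad
\mu^2_k=(b+O(E^3))\chi_{\{by_n<(\xi_k\cdot y')^+\}}
\end{equation}
in $B_1^+$, except on a subset of $\{y_n\leq C_0E\}$ of measure $O(E^{5/4})$.

\medskip
\emph{Step 4: two recurrences.} We insert \eqref{shape} into \eqref{xi}, where $\Delta v=\mu^2-\mu^1$. In $\mathcal A\cap\{y_n\leq C_0E_k\}$ we have $|y|=|y'|+O(E_k^2)$. Integrating first in $y_n$ and then in $|y'|$, we find
\begin{equation*}
\xi_{k+1}-\xi_k=-\frac{2n\ln2}\omega\int_{\Sp'}\left(\frac{((\xi_k\cdot\theta)^+)^2}{2b}-\frac{((\xi_k\cdot\theta)^-)^2}{2a}\right)\theta\,d\theta+O(E_k^{9/4}).
\end{equation*}
By symmetry the integral is parallel to $\xi_k$, and
\begin{equation}\label{ode}
\xi_{k+1}=\xi_k-\kappa|\xi_k|\xi_k+O(E_k^{9/4}),\qquad\kappa=\frac{nJ\ln2}\omega\,\frac{a+b}{ab}.
\end{equation}
In the same way, for $i=1,2$,
\begin{equation}\label{moment}
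M_{g^i}(r_{k+1})-M_{g^i}(r_k)=\frac{\ln2}\omega\int_{\Sp'}(\xi_k\cdot\theta)^+(n\,\theta\otimes\theta-I)\,d\theta+O(E_k^{5/4}).
\end{equation}
For a unit vector $e\perp e_n$ we have
\begin{equation*}
\int_{\Sp'}(e\cdot\theta)^+\,\theta\otimes\theta\,d\theta=\frac J2\left(I-e_n\otimes e_n+e\otimes e\right).
\end{equation*}
To see this, replace the surface measure by the Gaussian measure of $\R^{n-1}$, and use $\int_0^\infty t^3\exp(-t^2/2)\,dt=2\int_0^\infty t\exp(-t^2/2)\,dt$. Taking the trace gives $\int_{\Sp'}(e\cdot\theta)^+d\theta=nJ/2$. Hence
\begin{equation}\label{sphere}
\int_{\Sp'}(e\cdot\theta)^+(n\,\theta\otimes\theta-I)\,d\theta=\frac{nJ}2\left(e\otimes e-e_n\otimes e_n\right).
\end{equation}
Note also that $M_{g^i}(r)-M_{g^i}(r_k)=O(E_k)$ for $r_{k+1}\leq r\leq r_k$, by \eqref{layer}.

\medskip
\emph{Step 5: the dichotomy.} The sequence $2^{\gamma k}E_k$ is nondecreasing. If it is bounded, then $i.)$ holds. Assume that it tends to infinity. We claim that
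\begin{equation}\label{dominant}
E_k\leq|\xi_k|\quad\textrm{for all large }k.
\end{equation}
For large $k$ there is $j=j(k)$ with $E_k=2^{-\gamma(k-j)^+}\varepsilon_j$. Since $2^{\gamma k}E_k\leq2^{\gamma j}\varepsilon_j$, we have $j(k)\to\infty$. By \eqref{slow}, $E_k\geq2^{-\gamma(k-j)^+}E_j$, so $E_j=\varepsilon_j$. Now \eqref{xieps} and \eqref{ode} give
\begin{equation*}
\varepsilon_{j+1}=\varepsilon_j+O(\varepsilon_j^2)>2^{-\gamma}\varepsilon_j.
\end{equation*}
If $j<k$, this contradicts the definition of $E_k$. Thus $j\geq k$, and $E_l=\varepsilon_j=:E$ for $k\leq l\leq j$. By \eqref{xieps}, $|\xi_j|\geq E$. If $k\leq l<j$ and $|\xi_{l+1}|\geq E$, then \eqref{ode} gives first $|\xi_l|\geq E/2$, and then
\begin{equation*}
|\xi_{l+1}|\leq|\xi_l|-\kappa E^2/4+CE^{9/4}\leq|\xi_l|.
\end{equation*}
Downward induction on $l$ proves \eqref{dominant}.

The error in \eqref{ode} is therefore $O(|\xi_k|^{9/4})$, and
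\begin{equation*}
\frac1{|\xi_{k+1}|}=\frac1{|\xi_k|}+\kappa+O(|\xi_k|^{1/4}),\qquad
\frac{\xi_{k+1}}{|\xi_{k+1}|}=\frac{\xi_k}{|\xi_k|}+O(|\xi_k|^{5/4}).
\end{equation*}
Since $\xi_k\to0$, the first relation gives $\kappa k|\xi_k|\to1$, and then $1/|\xi_k|=\kappa k+O(k^{3/4})$. By the second, $\xi_k/|\xi_k|=e+O(k^{-1/4})$ for a unit vector $e$. Thus
\begin{equation*}
\xi_k=\frac e{\kappa k}+O(k^{-5/4}),\qquad E_k=O(1/k).
\end{equation*}
Now \eqref{profile} follows from \eqref{lead}. By \eqref{moment} and \eqref{sphere},
\begin{equation*}
M_{g^i}(r_{k+1})-M_{g^i}(r_k)=\frac{ab}{2(a+b)k}\left(e\otimes e-e_n\otimes e_n\right)+O(k^{-5/4}).
\end{equation*}
Summing over $k$ completes the proof of $ii.)$.
\end{proof}

\subsection{The second order expansion}

We can now describe the solution up to an error $o(|x|^2)$.

\begin{theorem}\label{main}
Let $(u^1,u^2)$ be a minimal solution of \eqref{system} and $x_0\in\LL$. Assume that $a=a^1(x_0)>0$, $b=a^2(x_0)>0$, and that $D^2h(x_0)=(a+b)\,\nu\otimes\nu$ has rank one. Then there are polynomials $p^i$ of degree at most two such that
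\begin{equation*}
u^i(x_0+x)=p^i(x)+S^i_+(x)+S^i_-(x)+o(|x|^2),\qquad i=1,2.
\end{equation*}
For each sign, the pair $(S^1_\pm,S^2_\pm)$ is one of
\begin{equation}\label{tame}
(0,0),\qquad\left(-\frac a2((\nu\cdot x)^\pm)^2,\,0\right),\qquad\left(0,\,-\frac b2((\nu\cdot x)^\pm)^2\right),
\end{equation}
or else there is a unit vector $e_\pm\perp\nu$ with
\begin{equation}\label{loglog}
S^1_\pm=S^2_\pm=\frac{ab}{4(a+b)}\left((e_\pm\cdot x)^2-(\nu\cdot x)^2\right)\ln\ln\frac1{|x|}.
\end{equation}
The functions $u^i$ are $C^{1,1}$ at $x_0$ if and only if \eqref{loglog} occurs for neither sign.
\end{theorem}

\begin{proof}
Our normalizations change $u^i$ by $C^{2,\alpha}$ functions, and a fixed rescaling changes $\ln\ln(1/|x|)$ by $o(1)$. So we may work in the setting above, with $\nu=e_n$.

If $v$ is of type $1$, then $(\mu^1-a)\chi_{\{x_n>0\}}$ and $\mu^2\chi_{\{x_n>0\}}$ have $L^1(B_r)$-norm $O(r^{n+\alpha/2})$, so their matrices $M(r)$ converge. We then let $(S^1_+,S^2_+)$ be the second pair in \eqref{tame}. For type $2$ we take the third pair. For type $0$ we take $(0,0)$ in case $i.)$ of Proposition \ref{rate}, and \eqref{loglog} in case $ii.)$. We define $S^i_-$ in the same way from the lower half-space.

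Subtract from $u^i$ the terms of the form \eqref{tame}, and let $g$ be minus the Laplacian of the difference. Then $\fint_{B_r}|g|\to0$. By Proposition \ref{rate}, $\frac12x\cdot M_g(|x|)x$ is the sum of a fixed quadratic form, the terms of the form \eqref{loglog}, and $o(|x|^2)$. Lemma \ref{pot} gives the expansion. Two terms \eqref{loglog} cannot cancel, since both are negative in the direction $\nu$. This proves the last statement.
\end{proof}

\begin{corollary}\label{size}
For any minimal solution, the set $\Sigma$ of points at which $u^1$ or $u^2$ is not $C^{1,1}$ is covered by countably many Lipschitz graphs of dimension $n-2$. For $n=2$ it is at most countable.
\end{corollary}

\begin{proof}
By Theorem \ref{uniform}, $\Sigma\subset\LL\subset\{\nabla h=0\}$. Near a point where $D^2h$ has rank at least two, the implicit function theorem places $\LL$ in a $C^1$ manifold of dimension $n-2$.

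Let $y$ be any other point of $\Sigma$. By Proposition \ref{easy}, Theorem \ref{main} applies at $y$, so case $ii.)$ of Proposition \ref{rate} holds on at least one side. In the open set $\{a^1>0,\,a^2>0\}$ consider
\begin{equation*}
Z=\frac{nJ}\omega\left(\frac{w^1}{a^1}-\frac{w^2}{a^2}\right),
\end{equation*}
which does not depend on the normalization at $y$. By \eqref{normal} and \eqref{profile}, there are orthonormal vectors $\nu,e$ such that
\begin{equation*}
Z_{y,r}(x):=r^{-2}\ln(1/r)\,Z(y+rx)\to(\nu\cdot x)(e\cdot x)
\end{equation*}
uniformly on bounded subsets of $\{\nu\cdot x\geq0\}$.

Let $(\nu_0,e_0)$ run through a countable dense set of orthonormal pairs, and put $P(x)=(\nu_0\cdot x)(e_0\cdot x)$. The points $y$ are covered by the countably many sets
\begin{equation*}
\left\{y:\ |Z_{y,r}-P|\leq\tfrac14\textrm{ in }B_2(3\nu_0)\textrm{ for all }r<1/m\right\},\qquad m\in\mathbb N.
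\end{equation*}
Suppose that $y$ and $y+r\theta$ lie in one such set, with $|\theta|=1$ and $r<1/m$. Then $|P(x+\theta)-P(x)|\leq\frac12$ in $B_1(3\nu_0)$. This difference is affine in $x$, so its gradient has length at most $\frac12$, that is, $(\nu_0\cdot\theta)^2+(e_0\cdot\theta)^2\leq\frac14$. Hence the set is locally contained in a Lipschitz graph over $\{\nu_0,e_0\}^\perp$.
\end{proof}

The dimension $n-2$ is optimal, as one sees by adding dummy variables to a planar singular solution.

\section{Counterexamples}

In Sections 5.1 and 5.2 we keep the normalization \eqref{normal}. By Section 3.1 it is enough to construct the solution $v$ of \eqref{dop}. We do this for the rescaled obstacles $-\varphi^1_\rho,\varphi^2_\rho$ with $\rho$ small, and scaling back gives a solution near $x_0$.

\subsection{Singular solutions at points of rank one}

\begin{proposition}\label{rankone}
Assume that $x_0\in\LL$, that $D^2h(x_0)$ has rank one, and that $a^1(x_0),a^2(x_0)>0$. Then there is a minimal solution near $x_0$ for which \eqref{loglog} occurs.
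\end{proposition}

\begin{proof}
\emph{Step 1: a solution of type $0$.} Let $Q=(-L-2,L+2)\times(-1,1)^{n-1}$ and $\zeta(t)=\min(1,t^+)$. For $|\tau|\leq L$ we solve \eqref{dop} in $Q$ with the obstacles $-\varphi^1_\rho,\varphi^2_\rho$ and the boundary values
\begin{equation*}
-\varphi^1_\rho+\zeta(x_1+\tau)h_\rho.
\end{equation*}
We take $\rho$ so small, depending on $L$, that $h_\rho\leq a+b$ in $Q$.

For $\tau=L$ the subharmonic function $w^2$ vanishes on $\partial Q\cap\{|x_1|\leq L-1\}$. Comparison with the harmonic function $\cosh(\sqrt{n-1}\,x_1)\prod_{j\geq2}\cos x_j$ gives $w^2\leq C\exp(-L)$ in $B_1$. We fix $L$ so large that, by Lemma \ref{trap}, the solution is of type $2$ for $\tau=L$, and likewise of type $1$ for $\tau=-L$.

A solution of type $i\in\{1,2\}$ has $w^i=O(|x|^{2+\alpha})$ in the upper half-space, because $w^i\leq h_\rho$. By \eqref{comp} the solution depends continuously on $\tau$ in the uniform norm. Hence, by Lemma \ref{trap}, the parameters of type $1$ and of type $2$ form disjoint nonempty open subsets of $[-L,L]$. So some $\tau_\rho$ gives a solution $v^\rho$ of type $0$. It remains to exclude case $i.)$ of Proposition \ref{rate}.

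\medskip
\emph{Step 2: monotonicity of the limit.} Along a sequence $\rho\to0$ the parameters $\tau_\rho$ converge, and $v^\rho\to V$ uniformly in $\overline Q$ and in $C^1_{loc}(Q)$. The limit solves \eqref{dop} with the obstacles $-q^1,q^2$. It equals $-q^1$ on the face $x_1=-L-2$ and $q^2$ on the face $x_1=L+2$, and it is nondecreasing in $x_1$ on the other faces. Comparing $V$ with $V(\cdot+te_1)$ we get $\partial_1V\geq0$.

Moreover, $\partial_1V>0$ outside the contact sets. Otherwise $\partial_1V$ vanishes in a component of their complement, by the strong maximum principle. Then $V$ is constant, and strictly between the obstacles, along a segment parallel to $e_1$ that reaches the face $x_1=L+2$. This contradicts the boundary values.

\medskip
\emph{Step 3: a barrier.} Fix $0<\beta<\gamma$. The function
\begin{equation*}
\Phi=x_n^{1+\beta}-\frac\beta n|x|^{1+\beta}
\end{equation*}
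is subharmonic in $\{x_n>0\}$. For a small $\vartheta>0$ it satisfies $\Phi\leq-c|x|^{1+\beta}$ in $T=\{0\leq x_n\leq\vartheta|x|\}$. Apply Lemma \ref{flat} with $\eta=\frac14\vartheta^2\min(a,b)$. It gives $\sigma$, independent of $\rho$, such that the contact sets of $V$, and of $v^\rho$ for small $\rho$, meet $\overline{B_\sigma^+}$ only in $T$.

By Step 2 there is $c_1>0$ with $\partial_1V>c_1\Phi$ on $\partial B_\sigma\cap\{x_n\geq0\}$. Hence, for small $\rho$ in our sequence,
\begin{equation}\label{barrier}
\partial_1v^\rho\geq c_1\Phi
\end{equation}
on this hemisphere. On the contact sets, $|\partial_1v^\rho|=|\partial_1\varphi^i_\rho|\leq C\rho^\alpha|x|^{1+\alpha}$. On $\{x_n=0\}$ we have $w^1\leq h_\rho\leq C\rho^\alpha|x|^{2+\alpha}$, and so \eqref{harnack} gives $|\partial_1v^\rho|\leq C\rho^{\alpha/2}|x|^{1+\alpha/2}$. In $\overline{B_\sigma^+}$ all these points belong to $T$. Since $\beta<\alpha/2$, \eqref{barrier} holds at these points for small $\rho$. In the rest of $B_\sigma^+$ the function $\partial_1v^\rho$ is harmonic, so \eqref{barrier} holds in all of $B_\sigma^+$.

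On the segment from $te_n$ to $te_n+te_1$ we have $\Phi\geq\frac12t^{1+\beta}$. Thus
\begin{equation*}
v^\rho(te_n+te_1)-v^\rho(te_n)\geq\frac{c_1}2t^{2+\beta}
\end{equation*}
for small $t>0$. As $\beta<\gamma$, case $i.)$ of Proposition \ref{rate} is impossible.
\end{proof}

\subsection{Singular solutions at points of higher rank}

Now let $D^2h(0)$ have rank at least two, and let $a=b$. By \eqref{normal}, both $\varphi^i$ equal $q+O(|x|^{2+\alpha})$, where $q=h_0/2$ and $\Delta q=a$. We choose coordinates in which $q$ is diagonal, with $q(e_{n-1})>0$ and $q(e_n)>0$. A star denotes reflection in $\{x_n=0\}$.

The next lemma provides a double-cone solution, in the terminology of \cite{A19}, in every dimension and for every such $q$.

\begin{lemma}\label{cone}
There is a solution $V$ of \eqref{dop} in $\R^n$ with the obstacles $-q,q$, which is homogeneous of degree two and odd in $x_n$, and there is an open convex cone $K\subset\{x_n>0\}$, such that $V=q$ in $K$, $\{|V|=q\}=\overline K\cup\overline{K^*}$, and
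\begin{equation}\label{positive}
\int_{K\cap\Sp}(n\theta_n^2-1)\,d\theta>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the class of continuous functions $z\leq q$ on $\{x_n\geq0\}$ that are subharmonic in the interior and nonpositive on $\{x_n=0\}$. By \eqref{bdry}, all of them satisfy $z\leq C_1|x|x_n$ with the same $C_1$.

Solve \eqref{dop} in $B_R$ with the obstacles $-q,q$ and the boundary values $\operatorname{sgn}(x_n)\min(q,C_1|x||x_n|)$. The solution is odd in $x_n$ by uniqueness. In $B_R^+$ it is nonnegative by \eqref{comp}, and hence subharmonic. It is superharmonic where it is less than $q$, so in $B_R^+$ it lies above every $z\in\mathcal F$. Along a sequence $R\to\infty$ we obtain an odd solution $V$ in $\R^n$, whose restriction to $\{x_n\geq0\}$ is the largest element of $\mathcal F$.

The class $\mathcal F$ is invariant under quadratic rescalings, so $V$ is homogeneous. It contains $\pm cx_{n-1}x_n$ for small $c>0$, so $V\geq c|x_{n-1}|x_n$ in $\{x_n\geq0\}$. For $y\perp e_n$ it also contains
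\begin{equation*}
\tfrac12\left(V(x+y)+V(x-y)\right)-q(y).
\end{equation*}
This function is therefore at most $V$, which means that $q-V$ is convex in $x'$ for $x_n>0$. Hence $\{V=q\}\cap\{x_n=1\}$ is convex, and $\{V=q\}\cap\{x_n>0\}$ is a convex cone. Let $K$ be its interior.

In the upper half-space $\Delta V=a\chi_K$ a.e. We apply Green's formula on the upper hemisphere to $V$ and the spherical harmonic $n\theta_n^2-1$, which has degree two. This gives
\begin{equation*}
a\int_{K\cap\Sp}(n\theta_n^2-1)\,d\theta=\int_{\Sp'}\partial_nV\,d\theta>0.
\end{equation*}
In particular $K\neq\emptyset$, so $\{V=q\}\cap\{x_n>0\}\subset\overline K$. Finally, a contact point $y$ with $y_n=0$ has $q(y)=0$. Then $q$, $\mathcal F$ and $V$ are invariant under translation by $y$, and therefore $y\in y+\overline K=\overline K$.
\end{proof}

Put $\mathcal C=\overline K\cup\overline{K^*}$. Next we linearize the problem at $V$.

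\begin{lemma}\label{linear}
Let $t_k\to0^+$, and let $v^k$ solve \eqref{dop} in $B_R$ with obstacles $-\varphi^{1,k},\varphi^{2,k}$. Assume that $\Delta\varphi^{i,k}\geq c_0$, that $|\varphi^{i,k}-q|\leq\delta_k=o(t_k)$, and that $d_k=(v^k-V)/t_k$ is uniformly bounded. Then a subsequence of $d_k$ converges locally uniformly in $B_R$ to a function that vanishes on $\mathcal C$ and is harmonic outside $\mathcal C$.
\end{lemma}

\begin{proof}
Near a compact subset of $B_R\setminus\mathcal C$ the function $d_k$ is harmonic for large $k$. By \eqref{comp}, $z_k=(|d_k|-\delta_k/t_k)^+$ is subharmonic. By \eqref{nondeg}, on a compact subset of $B_R\cap(K\cup K^*)$ the function $v^k$ coincides with the corresponding obstacle for large $k$, and then $z_k=0$ there.

Let $y\in\mathcal C\cap B_R$ and $m(s)=\limsup_k\sup_{B_s(y)}z_k$. The set $K\cup K^*$ contains $y+K$ or $y+K^*$, so it fills a fixed fraction of $B_s(y)$. The mean value inequality in the balls $B_{2s}(x)$, $x\in B_s(y)$, gives $m(s)\leq(1-c)m(3s)$ for small $s$. Hence $m(s)\to0$ as $s\to0$. Together with the compactness of bounded harmonic functions this proves the lemma.
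\end{proof}

Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of Dirichlet eigenfunctions of $\Sp\setminus\mathcal C$, extended by zero. They are continuous on $\Sp$, by the exterior cone condition. Let $0<\lambda_1\leq\lambda_2\leq\dots$ be the exponents for which $|x|^{\lambda_j}\phi_j(x/|x|)$ is harmonic outside $\mathcal C$. Fix $\beta\in(0,\alpha)$ with $2+\beta\neq\lambda_j$ for all $j$. Let $N$ be the number of exponents below $2+\beta$, and put
\begin{equation*}
Y_\tau(x)=\sum_{j\leq N}\tau_j|x|^{\lambda_j}\phi_j(x/|x|),\qquad\tau\in\R^N.
\end{equation*}
Suppose that $d\in C(\R^n)$ vanishes on $\mathcal C$ and is harmonic elsewhere. Separation of variables shows that $\int_\Sp d(R\theta)\phi_j\,d\theta$ is a constant multiple of $R^{\lambda_j}$. We will use two consequences.
\begin{enumerate}
\item[(A)] If $d=O(|x|^{2+\beta})$ at infinity, then $d=Y_\tau$ for some $\tau$.
\item[(B)] If $Y_\tau=O(|x|^{2+\beta})$ at the origin, or if $Y_\tau(R\,\cdot)$ is orthogonal to $\phi_1,\dots,\phi_N$ on $\Sp$ for some $R>0$, then $\tau=0$.
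\end{enumerate}

\begin{proposition}\label{ranktwo}
Assume that $x_0\in\LL$, that $D^2h(x_0)$ has rank at least two, and that $a^1(x_0)=a^2(x_0)$. Then there are a minimal solution near $x_0$, affine functions $l^i$ and a harmonic quadratic form $P\not\equiv0$ such that
\begin{equation*}
u^i(x_0+x)=l^i(x)+P(x)\ln\frac1{|x|}+o\left(|x|^2\ln\frac1{|x|}\right),\qquad i=1,2.
\end{equation*}
\end{proposition}

\begin{proof}
Put $\varepsilon=\rho^{\alpha/2}$, so that $|\varphi^i_\rho-q|\leq C\varepsilon^2|x|^{2+\alpha}$. For $|\tau|\leq1$ let $v=v^{\rho,\tau}$ solve \eqref{dop} in $B_1$ with the obstacles $-\varphi^1_\rho,\varphi^2_\rho$ and the boundary values
\begin{equation*}
\max\left(-\varphi^1_\rho,\min(\varphi^2_\rho,V+\varepsilon Y_\tau)\right).
\end{equation*}
Let $d=(v-V)/\varepsilon$. We will choose $\tau$ so that $d=O(|x|^{2+\beta})$.

\medskip
\emph{Step 1: if $\rho\to0$ and $\tau\to\tau^*$, then $d\to Y_{\tau^*}$ uniformly in $\overline{B_1}$.} The truncation changes $V+\varepsilon Y_\tau$ by at most $\varepsilon|Y_\tau|+C\varepsilon^2$, and only where $q-|V|\leq C\varepsilon$. This set shrinks to $\mathcal C$, where $Y_\tau=0$. So the convergence is uniform on $\Sp$.

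By \eqref{comp}, $|d|$ is at most $o(1)$ plus the harmonic extension of $|Y_{\tau^*}|$ from $\Sp$. Thus $d$ is bounded, and it is small near $\mathcal C\cap\Sp$. Lemma \ref{linear} controls $d$ near $\mathcal C\cap B_1$. Hence, given $\eta>0$, there is a neighbourhood of $\mathcal C\cap\overline{B_1}$ in which eventually $|d-Y_{\tau^*}|\leq\eta$. In the rest of $B_1$ this difference is eventually harmonic, and the maximum principle proves the claim.

\medskip
For $0<r\leq1$ define
\begin{equation*}
X(\tau,r)=\max_{r\leq s\leq1}s^{-2-\beta}\sup_{B_s}|d|,\qquad
F(\tau,r)=\left(\int_\Sp d(r\theta)\phi_j(\theta)\,d\theta\right)_{j\leq N}.
\end{equation*}
By \eqref{comp} both are continuous in $(\tau,r)$. By Step 1 there are constants $L\geq3$ and $\eta\in(0,1)$ such that, for all small $\rho$, we have $X(\tau,1)\leq L-2$ for $|\tau|\leq1$, and
\begin{equation}\label{start}
X(\tau,1)\geq2\eta,\qquad|F(\tau,1)-\tau|<1\qquad\textrm{for }|\tau|=1.
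\end{equation}

\medskip
\emph{Step 2: for small $\rho$,}
\begin{equation}\label{apriori}
F(\tau,r)=0\ \textrm{ and }\ X(\tau,r)\leq L\quad\Longrightarrow\quad X(\tau,r)\leq\eta.
\end{equation}
Suppose that this fails for sequences $\rho_k\to0$, $\tau^k\to\tau^*$ and $r_k\to R_0\in[0,1]$. Denote the corresponding quantities by $\varepsilon_k$, $d_k$ and $X_k\in(\eta,L]$. By Step 1 and (B), $\tau^*=0$. Here we use $F=0$ if $R_0>0$, and $X_k\leq L$ if $R_0=0$. So $d_k\to0$ uniformly, and the maximum defining $X_k$ is attained at radii $s_k\geq r_k$ with $s_k\to0$.

The functions $\tilde d_k(x)=d_k(s_kx)/(X_ks_k^{2+\beta})$ satisfy
\begin{equation*}
\sup_{B_1}|\tilde d_k|=1,\qquad\sup_{B_R}|\tilde d_k|\leq R^{2+\beta}\quad\textrm{for }r_k/s_k\leq R\leq1/s_k.
\end{equation*}
Lemma \ref{linear} applies to them in every ball, with $t_k=\varepsilon_kX_ks_k^\beta$ and $\delta_k=O(\varepsilon_k^2s_k^\alpha)$. By (A), a subsequence converges locally uniformly to some $Y_{\tau'}\not\equiv0$. We may assume that $r_k/s_k$ converges. As before, (B) gives $\tau'=0$, whether this limit is positive or zero. This contradiction proves \eqref{apriori}.

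\medskip
\emph{Step 3: the choice of $\tau$.} Fix a small $\rho$, and let $r_*\in(0,1)$. The function $r\mapsto X(\tau,r)+r_*/r$ is strictly decreasing, unbounded near $0$, and less than $L$ at $r=1$. It therefore equals $L$ at exactly one point $r(\tau)$, which depends continuously on $\tau$.

If $|\tau|=1$ and $r(\tau)\leq r\leq1$, then $2\eta\leq X(\tau,r)\leq L$, and so $F(\tau,r)\neq0$ by \eqref{apriori}. Thus the homotopy $F(\tau,r(\tau)^s)$, $0\leq s\leq1$, has no zeros on $|\tau|=1$. By \eqref{start} its degree is one. Hence $F(\tau,r(\tau))=0$ for some $\tau$ (trivially so if $N=0$). For this $\tau$ we have $X(\tau,r(\tau))\leq\eta$ by \eqref{apriori}. It follows that $r(\tau)\leq r_*$, and so $X(\tau,r_*)\leq\eta$.

The compact sets $\{\tau:X(\tau,r_*)\leq\eta\}$ are thus nonempty, and they decrease as $r_*\to0$. A common point gives a solution with $|v-V|\leq C|x|^{2+\beta}$.

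\medskip
\emph{Step 4: conclusion.} As $r\to0$ we have $v_r\to V$ locally uniformly. For small $r$, the gap $w^2_r$ is positive on any given compact subset of $\{V<q\}$, and by \eqref{nondeg} it vanishes on any given compact subset of $K$. These two open sets cover almost all of $\R^n$. Hence $\mu^2(r\,\cdot)\to a\chi_K$ in $L^1_{loc}$, and
\begin{equation*}
\frac{M_{\mu^2}(r)}{\ln(1/r)}\to\frac a\omega\int_{K\cap\Sp}(n\,\theta\otimes\theta-I)\,d\theta.
\end{equation*}
This matrix is trace free, and it is nonzero by \eqref{positive}. Lemma \ref{pot} gives the expansion of $u^2$, and $u^1-u^2=v=O(|x|^2)$.
\end{proof}

We can now state the regularity criterion.

\begin{theorem}\label{criterion}
Let $\psi^1,\psi^2\in C^{2,\alpha}_{loc}(\Omega)$ with $h=\psi^1+\psi^2\geq0$, and let $x_0\in\LL$. The following are equivalent.
\begin{enumerate}
\item[i.)] $D^2h(x_0)=0$.
\item[ii.)] For all $f^1,f^2\in C^\alpha$, every minimal solution in a neighbourhood of $x_0$ is $C^{2,\alpha}$ at $x_0$.
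\item[iii.)] For all constant $f^1,f^2$, every minimal solution in a neighbourhood of $x_0$ is $C^{1,1}$ at $x_0$.
\end{enumerate}
If $h$ is real analytic, then all minimal solutions in open subsets of $\Omega$, for all $f^i\in C^\alpha$, belong to $W^{2,\infty}_{loc}$ if and only if $D^2h=0$ on $\LL$.
\end{theorem}

\begin{proof}
By Proposition \ref{easy}, $i.)$ implies $ii.)$, and clearly $ii.)$ implies $iii.)$. If $i.)$ fails, then $\Delta h(x_0)>0$, since $D^2h(x_0)\geq0$. Take $f^2=0$ and $f^1=\frac12(\Delta\psi^2-\Delta\psi^1)(x_0)$. Then $a^1(x_0)=a^2(x_0)>0$, and $iii.)$ fails by Proposition \ref{rankone} or Proposition \ref{ranktwo}.

This also proves necessity in the last statement. Conversely, let $h$ be analytic with $\Delta h=0$ on $\{h=0\}$. The {\L}ojasiewicz inequality \cite[Theorem 6.4]{BM88} gives $|\Delta h|\leq Ch^\vartheta$ on each closed ball in $\Omega$, for some $\vartheta>0$. So $(\Delta h)^+|\ln h|$ is locally bounded, and Theorem \ref{uniform} applies.
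\end{proof}

\subsection{A counterexample in case $\LL$ is the closure of its interior}

If $\LL=\overline{\LL^0}$, then minimal solutions are $C^{1,1}$ at every point, by Proposition \ref{easy} and Theorem \ref{uniform}. The constants, however, can blow up along points where $h$ almost has a nondegenerate zero. The following example also shows that analyticity cannot be replaced by smoothness in Theorem \ref{criterion}.

\begin{example}\label{ex}
There are $\psi^1=\psi^2\in C_c^\infty(B_1)$, $\psi^i\geq0$, with $\LL=\overline{\LL^0}$ in $B_1$, and $f^i\in C_c^\alpha(B_1)$, such that the minimal solution with zero boundary values is not in $W^{2,\infty}$ in any neighbourhood of the origin.
\end{example}

\begin{proof}
Let $q=\frac12|x|^2$, and take $V$ and $K$ from Lemma \ref{cone}. For $0<\delta\leq1$ let $v^\delta$ solve \eqref{dop} in $B_2$ with the obstacles $\mp(q+\delta)$ and the boundary values $V$. Put
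\begin{equation*}
U^{2,\delta}=\Gamma*\left(\chi_{B_1}(\Delta v^\delta)^+\right),\qquad U^{1,\delta}=U^{2,\delta}+v^\delta.
\end{equation*}
This pair is a minimal solution in $B_1$, with zero running costs and both switching costs equal to $q+\delta$. It is bounded in $W^{2,p}(B_1)$, uniformly in $\delta$, for each $p<\infty$.

By \eqref{comp}, $|v^\delta-V|\leq\delta$. As in Step 4 above, $(\Delta v^\delta)^+\to n\chi_K$ in $L^1(B_1)$ as $\delta\to0$. Hence $U^{2,\delta}$ converges uniformly in $B_1$ to $\Gamma*(n\chi_{K\cap B_1})$. By Lemma \ref{pot} and \eqref{positive}, this limit is not $C^{1,1}$ at $0$. We can therefore choose $\delta_k>0$ with
\begin{equation*}
\|D^2U^{2,\delta_k}\|_{L^\infty(B_{1/4})}\geq2^{k^2}.
\end{equation*}

Take a smooth $\zeta\geq0$ with $\zeta=1$ in $B_{1/4}$ and $\{\zeta>0\}=B_{1/2}$. For $k\geq1$ put $\rho_k=2^{-k-2}$ and $T_kF(x)=2^{-k^2}F((x-2^{-k}e_1)/\rho_k)$. Define
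\begin{gather*}
u^i=\sum_kT_k(\zeta U^{i,\delta_k}),\qquad\psi^1=\psi^2=\sum_kT_k(\zeta(q+\delta_k)),\\
f^i=\sum_k\rho_k^{-2}\,T_k\left(2\nabla\zeta\cdot\nabla U^{i,\delta_k}+U^{i,\delta_k}\Delta\zeta\right).
\end{gather*}
The terms are supported in disjoint closed balls. The three series converge in every $W^{2,p}$, in every $C^m$, and in $C^\alpha$, respectively.

In the $k$-th ball, the expressions $-\Delta u^i+f^i$ and $u^i-u^j+\psi^i$, $j\neq i$, are the corresponding expressions for $(U^{1,\delta_k},U^{2,\delta_k})$, multiplied by $\zeta$ and rescaled. Outside the balls they vanish. Thus $(u^1,u^2)$ satisfies \eqref{system} and \eqref{third}, with zero boundary values.

The set $\LL$ is the complement of the union of the open balls $B_{\rho_k/2}(2^{-k}e_1)$, so it is the closure of its interior. Finally, the $L^\infty$-norm of $D^2u^2$ in the $k$-th ball is at least $\rho_k^{-2}$, which tends to infinity.
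\end{proof}

\end{document}
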